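# Exact Palindrome Recognition in Streams with Optimal Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A palindrome is a string equal to its own reversal. Berenbrink, Ergün, Mallmann-Trenn and Sadeqi Azer locate the longest palindromes of a stream with two passes and $O(\sqrt n)$ words. We compute the exact length of *every* maximal palindrome with $p\ge2$ passes and $O(\sqrt{n\log\sigma}/p+\log^5 n)$ *bits*, where $\sigma$ is the alphabet size. This is optimal up to a constant factor for every polynomial alphabet and all $p\le\sqrt n/\log^5n$. Over a fixed alphabet it remains optimal even if only the length of the longest palindrome is wanted, the error probability is $1/3$, and passes may also run backwards. We also determine, up to a constant factor, the space needed to list the longest palindromes and nothing else.

## 1 Introduction

A string such as "level", which equals its reversal, is called a palindrome. Each of the $2n-1$ midpoints of a string of length $n$ carries one maximal palindrome. Let $\ell_{\max}$ be the largest of their lengths. We study three exact problems.

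- The *Palindrome Problem* asks for $\ell_{\max}$ and for the length of the maximal palindrome at every midpoint.
- The *Listing Problem* asks for $\ell_{\max}$ and for precisely those midpoints that attain it.
- The *Length Problem* asks for $\ell_{\max}$ alone.

The input is a stream, the working memory is small, and the output is write-only. We give one algorithm for all three problems, and matching lower bounds. Small alphabets matter in applications such as DNA analysis, so we count bits and keep track of the alphabet size.

**Related work.** Manacher [11] finds palindromes in linear time and space. The streaming problem was introduced by Berenbrink et al. [1]. They approximate all maximal palindromes in one pass. Their exact result, Theorem 1.2 of [1], solves the Listing Problem in two passes with $O(\sqrt n\log n)$ bits and $O(n)$ time. To our knowledge this is still the best published bound. Gawrychowski et al. [5] give nearly tight bounds for approximating $\ell_{\max}$ in one pass, and show that an exact answer in one pass needs linear space. Palindromes with mismatches are treated in [6].

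Our hard instances descend from those of Magniez, Mathieu and Nayak [10] for well-parenthesized expressions. For that problem, $p$ forward passes need $\Omega(\sqrt n/p)$ bits [2, 7], and those proofs can be adapted to palindromes. They do not cover backward passes: one forward and one backward pass check parentheses with $O(\log^2n)$ bits [10]. We show that palindromes admit no such saving. The proof is a corruption argument in the style of Razborov [16]. Our bounds for large alphabets combine the direct-sum approach of [10] with the hardness of augmented indexing at small error [8].

The algorithm borrows several ideas. Checkpoints and the periodic structure of overlapping palindromes are used in [1, 5]. Pissis [14] uses this structure to reduce a block of midpoints to a constant number of queries in a parallel model. Merkurev and Shur [12] track periodic substrings in streams. Narrowing down a position over a few rounds is standard in communication complexity [13]. The retrieval table is from [3, 15].

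**Our results.** Throughout, $2\le\sigma\le n^{O(1)}$.

**Theorem 1.1 (AllExact).** *For $2\le p\le n$, Algorithm AllExact solves the Palindrome Problem w.h.p. with $p$ forward passes. It uses*
$$O\big(\sqrt{n\log\sigma}/p+\log^5n\big)$$
*bits and $n\operatorname{polylog}n$ time per pass.*

For $p=2$ and a fixed alphabet, this gives all maximal palindromes in a factor $\log n$ less space than [1] uses for the longest ones. The running time is larger by a polylogarithmic factor.

**Theorem 1.2 (Both directions).** *An algorithm that solves the Length Problem on binary streams with probability $2/3$, using $p$ passes each of which runs forwards or backwards, needs $\Omega(\sqrt n/p)-O(\log n)$ bits.*

Thus, for a fixed alphabet and $2\le p\le\sqrt n/\log^5n$, the Length Problem and the Palindrome Problem both take $\Theta(\sqrt n/p)$ bits, with or without backward passes. The last theorem covers all alphabets, in the setting of [1].

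**Theorem 1.3 (Optimal space).** *Let $2\le p\le\sqrt n/\log^5n$. With $p$ forward passes and error probability at most $1/n$, the optimal number of bits is*

(a) $\Theta(\sqrt{n\log\sigma}/p)$ *for the Palindrome Problem;*

(b) $\Theta(\sqrt{n\log\sigma}/p)$ *for the Listing Problem if $p\ge3$;*

(c) $\Theta(\sqrt{n\log n\log\sigma})$ *for the Listing Problem if $p=2$.*

Parts (b) and (c) settle the task of [1, Theorem 1.2]. The space bound given there is optimal precisely when $\sigma=n^{\Omega(1)}$, and a third pass always saves a factor $\sqrt{\log n}$. For the Length Problem over a growing alphabet, our upper and lower bounds still differ by a factor $\sqrt{\log\sigma}$.

## 2 Model and Definitions

The stream is $S\in\Sigma^n$, with $|\Sigma|=\sigma$ and $n$ known and large. Iteration $i$ of a forward pass reads $S[i]$. We write $S[i,j]$ for $S[i]\cdots S[j]$. Logarithms are binary, and w.h.p. means with probability $1-n^{-C}$ for any fixed $C$. Each midpoint that is to be reported must be reported exactly once.

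As in [1], the algorithms double every symbol and then consider only even palindromes. In Sections 3 and 4, $S$ and $n$ refer to the doubled stream. We set $S[i]={\vdash}$ for $i\le0$ and $S[i]={\dashv}$ for $i>n$, where these letters are new. Each pass simulates $O(n)$ of these extra symbols.

A midpoint $m\in\{1,\dots,n-1\}$ *reaches* $x\le m$ if $S[x+1,2m-x]$ is a palindrome. The smallest such $x$ is the *left end* $e(m)$. The *radius* is $\ell(m)=m-e(m)$, and the *right end* is $m+\ell(m)$. The radii are the lengths of the maximal palindromes of the original stream.

The *mark* of position $i$ consists of $i$, the forward and reverse Karp–Rabin fingerprints [9] of the prefix ending at $i$, and two powers of the fingerprint base. It takes $O(\log n)$ bits and is updated in constant time. The marks of $x$ and $i$ suffice to test in constant time whether $S[x+1,i]$ is a palindrome [5, Section 3]. With a large enough polynomial modulus, the tests of all $O(n^2)$ substrings are correct w.h.p. We assume this from now on.

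We use the theorem of Fine and Wilf [4]: a string of length at least $u+v$ with periods $u$ and $v$ has period $\gcd(u,v)$.

## 3 Algorithm Keys

This one-pass subroutine uses $O(\log^2 n)$ bits. It selects a few midpoints whose radii determine all the others. Each of them is selected before its palindrome has ended.

The *levels* are the powers of two $R\le n$. A *block* $J$ of level $R$ is the set of midpoints in an interval $[jR,(j+1)R)$. Its *gate* is $g=(j-3)R$. Let
$$g'=2R(\lfloor j/2\rfloor-3)\in\{g-3R,\ g-4R\}$$
be the gate of the enclosing block of level $2R$.

The *members* of $J$ are its midpoints that reach $g$. We denote them by $m_1<\dots<m_h$. A member *belongs* to $J$ if it does not reach $g'$. The gates of the blocks containing a midpoint $m$ decrease from $m-3$ to a negative value. Hence every midpoint of radius at least 3 belongs to exactly one block.

A block is *open* from iteration $(j-7)R$ to iteration $(j+9)R$. At any time $O(\log n)$ blocks are open.

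**Memory invariants.** The algorithm stores the following.

1. The mark of the current position.
2. For each power of two $D\le n$, an *anchor* position $a_D$, its mark, and the iteration of its last *hit*. Initially $a_D=0$, with a hit at iteration 0.
3. For each open block, the marks of $g$ and $g'$, and the members found so far. These form an arithmetic progression by Lemma 3.1.
4. For each open block with two members, a *pivot* position $v$ with its mark, and an index $t$ that is initially 1.

**Maintenance.** Iteration $i$ consists of these steps.

1. For each $D$: if $S[a_D+1,i]$ is an even palindrome, record a hit. Otherwise, if the last hit was at iteration $i-2D$, move $a_D$ to $i$ and record a hit.
2. For each open block: if $m=(i+g)/2$ lies in $J$ and reaches $g$, add it as a member. If it is the second member, let $d=m_2-m_1$, let $D$ be the least power of two with $D\ge d$, and fix
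$$v=\min\{g,\max\{g',a_D\}\}.$$
3. For each open block with a pivot: if $(i+v)/2$ is a member $m_u$ with $u\ge2$ and it reaches $v$, set $t=u$. We say that $m_u$ *passes the pivot*.

The *watched* midpoints of a block are $m_1$, the latest member, and the seven members that most recently passed the pivot. We will use the following property:

> (∗) If $m$ becomes watched in iteration $i$, then $m$ reaches $2m-i$.

When the block closes, its at most nine watched midpoints become its *keys*. The members $m_2,\dots,m_{t-7}$ are the *dependents* of $m_1$. The members $m_{t+1},\dots,m_{h-1}$ are the dependents of $m_h$.

### 3.1 Structural Properties

Fix a block with $h\ge2$ members. Let $Q=S[g+1,2m_h-g]$, so that $|Q|\ge6R$. The next two lemmas are standard.

**Lemma 3.1.** *The members form an arithmetic progression with some difference $d<R$, and $Q$ has period $2d$.*

*Proof.* A prefix of the palindrome $Q$ is a palindrome if and only if it is also a suffix of $Q$. So a midpoint $m<m_h$ of $J$ is a member if and only if $2(m_h-m)$ is a period of $Q$. These periods are smaller than $2R$. By Fine and Wilf, their greatest common divisor $2d$ is a period, and then so are its multiples. ∎

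Let $S[\alpha+1,\beta]$ be the maximal substring that contains $Q$ and has period $2d$. Call a member $m$ *left*, *central* or *right* according to whether $2m$ is less than, equal to, or greater than $\alpha+\beta$.

**Lemma 3.2.** *If $c\equiv m_1\pmod d$, $\alpha\le x\le c$ and $2c-x\le\beta$, then $S[x+1,2c-x]$ is a palindrome. Left members have left end $\alpha$. A central member reaches $\alpha$. Right members have right end $\beta$.*

*Proof.* Extend $Q$ with period $2d$ to a two-sided infinite string $S^*$. It is symmetric about $m_h$, and hence about every $c\equiv m_h\pmod d$. The stream agrees with $S^*$ on $(\alpha,\beta]$, which gives the first claim. It differs from $S^*$ at $\alpha$ and at $\beta+1$. For a left member, the mirror image of position $\alpha$ lies in $(\alpha,\beta]$, so a mismatch occurs there. Right members are symmetric. ∎

**Lemma 3.3.** *Let $D\ge d$. After every iteration in $[\alpha+6D,\beta]$ we have $\alpha\le a_D\le\alpha+6D$.*

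*Proof.* Suppose the anchor is placed at some $a\ge\alpha$. By Lemma 3.2, its hits are at most $2d\le2D$ apart until iteration $\beta$, so it does not move until then. It therefore suffices to show that an anchor $a<\alpha$, in place after iteration $\alpha$, moves by iteration $\alpha+6D\le\beta$.

Suppose it does not. Then it has consecutive hits $i'<i''$ with $i''\in(\alpha+4D,\alpha+6D]$ and $u=i''-i'\le2D$. The palindrome $S[a+1,i'']$ has the palindromic prefix $S[a+1,i']$, so it has period $u$. Its suffix $S[\alpha+1,i'']$ is longer than $u+2d$, and thus has period $\gcd(u,2d)$. Consequently
$$S[\alpha]=S[\alpha+u]=S[\alpha+2d].$$
This contradicts the choice of $\alpha$. ∎

### 3.2 Analysis

**Lemma 3.4.** *Every member is a key or a dependent. A dependent $m$ of a key $\hat m$ belongs to $J$ if and only if $\hat m$ does, and in that case*
$$\ell(m)=\ell(\hat m)+|m-\hat m|.$$

*Proof.* We may assume $h\ge2$. The pivot is fixed in iteration $2m_2-g$, which lies in $[\alpha+6R,\beta]$, and $D\le R$. So Lemma 3.3 applies at that time, and $v\ge\alpha$.

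All left and central members therefore reach $v$. The left ends $2m-\beta$ of the right members increase in steps of $2d$. Hence the members that reach $v$ form an initial segment, and $m_u$ with $u\ge2$ reaches $v$ exactly when $u\le t$. This proves the first claim.

Let $t<u<h$. Neither $m_u$ nor $m_h$ reaches $v\ge g'$. So both belong to $J$ and both are right members. They share the right end $\beta$, which gives the formula.

Let $2\le u\le t-7$. Both $m_1$ and $m_u$ reach $v$. If $v=g'$, neither belongs to $J$. Otherwise $v\le a_D<\alpha+12d$, so at most six right members reach $v$. Seven members after $m_u$ reach $v$, so $m_u$ and $m_1$ are left members. They share the left end $\alpha$, which gives both remaining claims. ∎

## 4 Algorithm AllExact

Every pass runs Keys with the same fingerprints, and so finds the same keys. It remains to compute the radius of each key that belongs to its block. The algorithm then reports the key and its dependents, using Lemma 3.4. Radii below 3 are found in the second pass with a buffer of six symbols. The largest reported radius is output at the end.

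Let $\lambda=\lceil\log(\sigma+2)\rceil$, and let $q$ be the largest power of two with $q\le p/2$. The passes form $q$ *phases* of two passes each. Put
$$s=\max\{\sqrt{n\lambda}/q,\ \log^5n\},$$
and let $R_0$ be the largest power of two with $R_0\le sq/\lambda$. A level $R=2^kR_0$ is *low* if $k\le0$, *middle* if $2\le2^k\le s/\log^3n$, and *high* otherwise.

To *store a cell* $(x-w,x]$ means to store $S[x-w+1,x]$ and the mark of $x$. This yields the radius of any watched $m$ whose left end lies in the cell, as follows. In iteration $2m-x$ we test whether $m$ reaches $x$. If it does, we compare the incoming symbols with the stored ones until the first mismatch. If $m$ becomes watched only after iteration $2m-x$, then (∗) lets us begin the comparison at that point.

All cells of a block lie in $(g-4R,g]$. Hence all these comparisons happen while the block is open.

### 4.1 Low and middle levels

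Cut $(g-4R,g]$ into $q$ equal *chunks*. If $4R<q$, use $4R$ chunks of length one and leave the others empty. In phase $f$, chunk number $f+r_J\bmod q$ of block $J$ is *active*. The shifts $r_J$ are uniform and $\Theta(\log n)$-wise independent.

On a low level, the active chunk is a single cell. On a middle level, it is cut into $2^{b_k}$ equal cells, where
$$b_k=k+2\lceil\log k\rceil .$$
Their length lies between $R_0/(qk^2)\ge1$ and $4R_0/(qk^2)$.

The first pass of a phase tells the second which cells to store. It can afford only $O(b_k)$ bits per relevant key, which is too few to say which keys are relevant. The following table avoids this cost. The proof is in Appendix A.

**Lemma 4.1 (cf. [3, 15]).** *Suppose $T$ distinct items from $[n^{O(1)}]$ arrive in increasing order, each with a value of $b=O(\log n)$ bits. Using $O(b(T+\log n)+\log^2n)$ bits, one can build online a table that w.h.p. returns the value of every inserted item. On other items it returns arbitrary values.*

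**First Pass.** For every open block of a middle level:

1. Store the marks of all cell boundaries in the active chunk.
2. For each watched $m$, find the smallest of these boundaries that $m$ reaches. Boundary $x$ is tested in iteration $2m-x$. If $m$ became watched later than that, it reaches $x$ by (∗).
3. When the block closes, consider each key whose left end is in the active chunk. Insert the item (block, rank of the key among the keys of the block) into the table of this level. Its value is the number of the cell containing the left end.

**Second Pass.** For every open block of a low or middle level:

1. On a low level, store the active chunk. On a middle level, look up all nine ranks and store the nine cells returned.
2. Compare every watched midpoint with every stored cell.
3. When the block closes, report each key that belongs to the block and whose radius was found, together with its dependents.

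The tables are erased after each phase.

### 4.2 High levels

The number of high blocks, and hence of their keys, is
$$O\!\left(\frac{n\log^3n}{R_0s}\right)=O\!\left(\frac{n\lambda\log^3n}{s^2q}\right)=O(q\log^3n).$$
Number these keys in the order in which their blocks close, and treat them in batches of consecutive numbers. This work shares its passes with Section 4.1. Each key of the current batch is kept together with the $O(\log n)$ bits describing its block.

**Case $p>n^{1/7}$.** Use $\lfloor p/(\lceil\log n\rceil+2)\rfloor$ batches of $O(\log^4n)$ keys. One pass identifies the keys of a batch. Their radii are then found by simultaneous binary searches, with one pass per step and two marks per key.

**Case $p\le n^{1/7}$.** Each phase treats one batch of $O(\log^3n)$ keys. Cut $(g-4R,g]$ into $O(n^{1/3})$ *segments*. Cut each segment into $O(n^{1/3})$ cells of length $O(n^{1/3})$.

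The first pass stores the marks of the segment boundaries and tests each watched $m$ against them, as above. It also records the mark of $2m-x$ for each cell boundary $x$ of the segment that the mirror position $2m-i$ is currently crossing. These records are discarded if $m$ reaches the left boundary of that segment. Otherwise they are kept and recording stops. The only missing records are for boundaries that $m$ reaches by (∗). When the block closes, we retain the records of the keys in the batch.

In the second pass, on arriving at a cell boundary $x$ of the segment recorded for $m$, we can therefore decide at once whether $m$ reaches $x$. At the first $x$ where it does, $e(m)$ lies in the cell just read. We store that cell from a buffer of the last $O(n^{1/3})$ symbols. This gives $\ell(m)$ later in the same pass.

### 4.3 Analysis

The next lemma is proved in Appendix A.

**Lemma 4.2.** *W.h.p., in every phase the table of each middle level $R$ receives $O(n/(Rq)+\log n)$ items.*

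*Proof of Theorem 1.1.*

*Correctness:* Consider a key that belongs to a low or middle block. Its left end lies in exactly one chunk, which is active in exactly one phase. In that phase the cell containing the left end is stored, and in no other phase. So the key is reported exactly once. A high key lies in exactly one batch, and is reported there if it belongs to its block. By Lemma 3.4, every midpoint is reported once, with its exact radius.

*Space:* Each level has $O(1)$ open blocks. Keys and the hash functions take $O(\log^3n)$ bits. The low levels take
$$\sum_{R\le R_0}O(\lambda R/q+\log n)=O(s)$$
bits. On the middle levels, the stored cells take $\sum_kO(\lambda R_0/(qk^2))=O(s)$ bits. The boundary marks take $\sum_kO(2^kk^2\log n)=O(s)$ bits, because $2^k\le s/\log^3n$. By Lemmas 4.1 and 4.2, the tables take
$$\sum_{k}O\!\left(\frac{k\,n}{2^kR_0q}+\log^2n\right)=O\!\left(\frac{n\lambda}{sq^2}+\log^3n\right)=O(s)$$
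bits. The high levels take $O(\log^5n)$ bits if $p>n^{1/7}$. Otherwise they take $O(n^{1/3}\log^4n)$ bits, and $s\ge n^{5/14}$. The total is $O(s)$.

*Running time:* Each iteration serves $O(\log n)$ open blocks and $O(\log^4n)$ high keys. Each table operation takes amortized polylogarithmic time. Reporting takes $O(n)$ time in total. ∎

The analysis uses only the inequalities $s\ge\sqrt{n\lambda}/q$ and $s\ge\log^5n$, so it also holds for larger $s$. Appendix B derives the upper bounds of Theorem 1.3(b) and (c).

## 5 Lower bounds

In this section the stream is not doubled, and random bits are free. We use a data alphabet $\Gamma$ and three further letters $\#,\triangleleft,\triangleright$. For $x\in\Gamma^L$, $k\in[L]$ and $y\in\Gamma^{\le L}$, define the *gadget*
$$\triangleleft\,\triangleright\;x^R\;\#^{4L-2k}\;y,$$
where $x^R$ is the reversal of $x$. A gadget has at most $6L$ letters. We concatenate $N$ gadgets and pad with repetitions of $\triangleleft\triangleright\#$.

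The string $\triangleright\triangleleft$ never occurs, so no palindrome of length at least two contains $\triangleleft$ or $\triangleright$. A palindrome containing both $\#$ and a data letter must be centered on the run of $\#$. Hence the longest palindrome of a gadget is unique, and its length is
$$4L-2k+2\operatorname{lcp}(x,y),$$
where $\operatorname{lcp}$ is the length of the longest common prefix. Call the gadget *full* if $x[1,k]=y[1,k]$. The length is at least $4L$ for a full gadget, and at most $4L-2$ otherwise.

For $|\Gamma|=3$ we can pass to a binary stream. The next lemma adapts an encoding from [5], and is proved in Appendix A.

**Lemma 5.1.** *Six letters can be encoded by 17-bit words with the following properties. A maximal palindrome of length $\ell$ that touches neither end of the string becomes a maximal palindrome with length in $[17\ell,17\ell+12]$. This length depends only on $\ell$ and the two flanking letters. Every palindrome of at least 35 bits is centered at the image of a midpoint.*

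We regard an algorithm as reading the items $x_1,k_1,y_1,\dots,x_N,k_N,y_N$, in this order or its reverse. To do so, add to its state the current position and the total length of the gadgets, which determines the padding. If there are backward passes, add an initial forward pass that computes this total. This costs $O(\log n)$ bits and at most one pass.

From now on, $s$ and $p$ denote the increased space and number of passes, and $c=ps$. The *transcript* is the list of states at the ends of the passes. It has $c$ bits and determines the answer. We write $T_j=(X_j,K_j,Y_j)$ for the random $j$-th gadget, and
$$a_j=X_j[K_j],\qquad b_j=Y_j[K_j],\qquad Z_j=X_j[1,K_j-1].$$

### 5.1 Passes in both directions

A forward pass learns $K_j$ in time to read $b_j$, and a backward pass learns it in time to read $a_j$. The two directions thus face a disjointness problem on these letters. Both see the entire input, however, so the inputs with a given transcript do not form a rectangle. We recover a rectangle by conditioning on what the forward passes see to the left of gadget $j$, and on what the backward passes see to its right.

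Let $\Gamma=\mathbb Z_3$. Under the distribution $\mu$, the gadgets are independent and $K_j$ is uniform. The pair $X_j,Y_j\in\Gamma^L$ is uniform subject to $\operatorname{lcp}(X_j,Y_j)=K_j-1$. Define $\nu_j$ in the same way, except that $b_j=a_j$ in gadget $j$. Let $\nu$ be the average of the $\nu_j$.

**Lemma 5.2.** *There is a constant $\varepsilon>0$ with the following property. Consider a deterministic algorithm with $4\le c\le\varepsilon\min\{N,L\}$. Let $\mathcal R$ be the set of inputs with a given transcript. If $\mu(\mathcal R)\ge2^{-2c}$, then $\nu(\mathcal R)\ge\mu(\mathcal R)/12$.*

*Proof.* On an arbitrary input, run each pass from the starting state prescribed by the transcript. Let $F$ be the event that all forward passes end in their prescribed states. Let $G$ be the same event for the backward passes. Then $\mathcal R=F\cap G$. Put $P=\mu(\cdot\mid\mathcal R)$.

In these runs, let $\Phi_j$ and $U_j$ be the tuples of forward states just before and just after reading $X_j$. Let $V_j$ be the tuple of backward states just after reading $Y_j$. Then $U_j=u_j(\Phi_j,X_j)$ for a fixed function $u_j$. The tuple $\Phi_1$ is fixed, and $\Phi_{j}$ is determined by $(U_{j-1},K_{j-1},Y_{j-1})$. Similarly, $V_j$ is determined by $(Y_j,T_{>j})$.

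*Step 1: few letters $a_j$ are exposed.* For a fresh uniform $X^*\in\Gamma^L$, let $\rho_j$ be the law of $X^*[K_j]$ conditioned on
$$X^*[1,K_j-1]=Z_j\quad\text{and}\quad u_j(\Phi_j,X^*)=U_j .$$
Call $j$ *exposed* if $|\rho_j(a)-1/3|>\eta$ for some $a$, where $\eta=1/400$.

Under $\mu$, and given any value of $T_{<j}$, the variables $X_j$ and $K_j$ are uniform and independent. The chain rule gives
$$\mathbb E[\log3-H(\rho_j)]=\frac{L\log3-H(X_j\mid U_j)}{L}\le\frac cL .$$
By the inequalities of Pinsker and Markov, $j$ is exposed with conditional probability at most $\theta=c/(2\eta^2L)$. The number $W$ of exposed indices therefore satisfies $\mathbb E_\mu2^W\le(1+\theta)^N$. It follows that
$$\mathbb E_PW\le\log\mathbb E_P2^W\le2c+2\theta N .$$

*Step 2: $a_j$ stays nearly uniform under $P$.* Let $\Omega=(K_i,Y_i,U_i)_{i\le N}$. It determines all $\Phi_j$ and all $\rho_j$. So under $\mu$ the strings $X_j$ are independent given $\Omega$. The law of $a_j$ given $\Omega$ is $\rho_j$ conditioned on $a_j\ne b_j$. Unless $j$ is exposed, this law is within total variation distance $2\eta$ of the uniform law on $\Gamma\setminus\{b_j\}$.

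The chain rule for relative entropy and data processing give
$$2c\ge D(P\|\mu)\ge\sum_j\mathbb E_P\,D\big(P(a_j\mid\Omega,X_{>j})\,\big\|\,\mu(a_j\mid\Omega)\big).$$
Apply Pinsker's inequality and Step 1. On average over a uniform $j$ and over $P$, the distance of $P(a_j\mid\Omega,X_{>j})$ from the uniform law on $\Gamma\setminus\{b_j\}$ is at most
$$\sqrt{2c/N}+2\eta+2c/N+2\theta\le\frac1{48},\tag{1}$$
provided $\varepsilon$ is small enough.

*Step 3: a common conditioning.* Let
$$C_j=\big((K_i,Y_i,U_i)_{i<j},\ K_j,Z_j,U_j,V_j,\ (K_i,X_i,V_i)_{i>j}\big).$$
The pair $(C_j,b_j)$ is a function of $(\Omega,X_{>j})$. By convexity, the bound (1) also holds for $P(a_j\mid C_j,b_j)$. Reversing the stream exchanges $X$ with $Y$ and $U$ with $V$, and it preserves $\mu$ and the form of $C_j$. So (1) holds for $P(b_j\mid C_j,a_j)$ as well.

Let $\omega$ be the law of $(a_j,b_j)$ under $P$ given $C_j$. It is supported on the six pairs with $a\ne b$. These pairs form a hexagon in which neighbors share a coordinate. Let $\Delta$ be the sum, over its six edges, of the absolute differences of $\omega$. Then $\Delta$ is twice the sum of the two conditional expected distances just bounded, so $\mathbb E\Delta\le1/12$.

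Call $(j,C_j)$ *good* if $\Delta\le1/6$. This happens with probability at least $1/2$. For a good pair, any two values of $\omega$ differ by at most $\Delta/2$, so all six lie in $[1/12,1/4]$.

*Step 4: the rectangle.* Let $\pi_j$ be defined like $\mu$, but with $a_j$ and $b_j$ independent and uniform. Under $\pi_j$, given $(K_j,Z_j)$, the left half $(T_{<j},X_j)$ and the right half $(Y_j,T_{>j})$ are independent. Every other component of $C_j$ is a function of one half only.

Given $C_j$, the forward passes can be resumed from $U_j$, so $F$ depends only on the right half. Likewise $G$ depends only on the left half. For each value $C$ of $C_j$, there are thus functions $\xi,\zeta\ge0$ with
$$\pi_j(\mathcal R,\ C_j=C,\ a_j=a,\ b_j=b)=\xi(a)\zeta(b).$$
We have $\mu=\frac32\pi_j$ on the event $a_j\ne b_j$, and $\nu_j=3\pi_j$ on the event $a_j=b_j$. In particular, $\omega(a,b)$ is proportional to $\xi(a)\zeta(b)$ for $a\neq b$. For a good pair this gives
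$$\frac{\nu_j(\mathcal R,\,C_j=C)}{\mu(\mathcal R,\,C_j=C)}
=2\sum_{a\in\mathbb Z_3}\frac{\omega(a,a+1)\,\omega(a+2,a)}{\omega(a+2,a+1)}\ge\frac16 .$$
Summing over the good values and averaging over $j$ proves the lemma. ∎

*Proof of Theorem 1.2.* Take $N=L=\lfloor\sqrt{n/110}\rfloor$. Encode the padded stream by Lemma 5.1, and truncate the padding so that $n$ bits remain. The value $\ell_{\max}$ then decides whether some gadget is full. No gadget is full under $\mu$, and one is full under $\nu$.

Run a constant number of copies in parallel and fix their random bits, so that the errors under $\mu$ and $\nu$ sum to at most $1/100$. Suppose that $c\le\varepsilon L$, where we may assume $c\ge4$. Transcripts of $\mu$-measure below $2^{-2c}$ have total measure at most $1/16$. The remaining transcripts that answer "no" therefore have $\mu$-measure above $0.9$. By Lemma 5.2, their $\nu$-measure exceeds $0.9/12>1/100$. This contradiction shows that $c=\Omega(\sqrt n)$. ∎

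The theorem also covers a reading head that may turn around $p$ times at positions of its choice, since $p+1$ alternating passes simulate it.

### 5.2 Large alphabets

**Lemma 5.3.** *With $p$ forward passes and error at most $1/n$, the Palindrome Problem and the Listing Problem need $\Omega(\sqrt{n\log\sigma}/p)-O(\log n)$ bits.*

*Proof.* For $\sigma<19$ this follows from Theorem 1.2. Otherwise let
$$\gamma=|\Gamma|=\min\{\sigma-3,\lfloor n^{1/4}\rfloor\}\ge16,\qquad L=\lceil\sqrt{n/\log\gamma}\,\rceil,\qquad N=\lfloor n/(7L)\rfloor .$$
Both $N$ and $L\log\gamma$ are $\Theta(\sqrt{n\log\sigma})$. Suppose that $c\le\varepsilon\min\{N,L\log\gamma\}$ for a small constant $\varepsilon$.

Under $\mu'$, all $X_j$ and $K_j$ are independent and uniform, and $Y_j=X_j[1,K_j]$. Under $\nu_j'$, the last letter $b_j$ of $Y_j$ is replaced by a uniform letter different from $a_j$. Add a counter for the reported palindromes of length $4L$ (in the Listing Problem, for all reported midpoints), and accept if it ends at $N$. A correct run accepts under $\mu'$ and rejects under each $\nu'_j$. Fix the random bits so that these $N+1$ error probabilities sum to at most $(N+1)/n=o(1/\gamma)$.

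Let $M$ be the transcript under $\mu'$. By the chain rule, some $j$ satisfies $I(K_j;M\mid T_{<j},X_j)\le c/N$. Let $U$ be the tuple of states just after $X_j$, and let $\Xi=(T_{<j},M,U)$. Since $U$ is a function of $(T_{<j},M,X_j)$, we get
$$I(K_j;X_j,\Xi)\le c/N\le\varepsilon.$$

Consider any rule that predicts $a_j$ from $C=(\Xi,K_j,Z_j)$. If $K_j$ were replaced by an independent uniform index, we would have
$$H(a_j\mid C)=H(X_j\mid\Xi)/L\ge\log\gamma-2c/L .$$
By Fano's inequality, the rule would then succeed with probability at most $1/4+2\varepsilon$. By Pinsker's inequality, its true success probability is at most $1/4+2\varepsilon+\sqrt\varepsilon\le1/2$. So the law $\omega$ of $a_j$ given $C$ satisfies $\mathbb E\max_a\omega(a)\le1/2$.

Let $\pi$ be defined like $\mu'$, but with $b_j$ independent and uniform. Fixing $C$ imposes one condition on $X_j$, namely that it extends $Z_j$ and leads to $U$. It imposes a separate condition on $(b_j,T_{>j})$, namely that it leads from $U$ to $M$. Hence $\pi(C,a_j=a,b_j=b)=\xi(a)\zeta(b)$, and $\omega(a)$ is proportional to $\xi(a)\zeta(a)$. Pairing $(a,b)$ with $(b,a)$ and applying the AM–GM inequality gives
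$$\frac{\nu'_j(C)}{\mu'(C)}=\frac1{\gamma-1}\cdot\frac{\sum_{a\ne b}\xi(a)\zeta(b)}{\sum_a\xi(a)\zeta(a)}
\ge\frac1\gamma\sum_{a\ne b}\sqrt{\omega(a)\omega(b)}\ge\frac{1-\max_a\omega(a)}{\gamma}.$$
Sum over the accepting values of $C$. The algorithm accepts under $\nu_j'$ with probability at least $(1/2-o(1))/\gamma$, a contradiction. ∎

### 5.3 Listing in two passes

**Lemma 5.4.** *With two forward passes and error at most $1/n$, the Listing Problem needs $\Omega(\sqrt{n\log n\log\sigma})$ bits.*

*Proof.* If $\sigma\ge6$, let $\gamma=|\Gamma|=\min\{\sigma-3,\lfloor n^{1/4}\rfloor\}$. Otherwise let $\gamma=3$ and apply Lemma 5.1, which preserves all length comparisons below. Put
$$L=\lceil\sqrt{n\log n/\log\gamma}\,\rceil,\qquad N=\lfloor n/(200L)\rfloor.$$
Both $N\log L$ and $L\log\gamma$ are $\Theta(\sqrt{n\log n\log\sigma})$. Suppose that $s\le(N\log L)/4$, as otherwise we are done.

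For a uniform $\tau\in[L]^N$, the stream begins with
$$A=\prod_{i=1}^N(\triangleleft\triangleright\#)^{\tau_i}\triangleleft\triangleright\,\#^{4L-1}.$$
It continues with one gadget, in which $x$ is uniform and $y=x[1,k-1]\,b$, and then with padding. If $b=x[k]$, the gadget contains the only longest palindrome. Otherwise the longest palindromes are the $N$ long runs in $A$, and their midpoints determine $\tau$.

Call an execution *early* if, while reading $A$ in either pass, it reports a midpoint inside $A$. If $b=x[k]$, an early execution is wrong, so it has probability at most $1/n$.

Now let $b\ne x[k]$. In a correct execution that is not early, $\tau$ is determined by the random bits, the gadget, and the two states at the end of $A$. So the execution fails to be early with probability at most $1/n+2^{2s}L^{-N}\le2/n$.

Let $U$ be the state after $x$ in the first pass. Whether the execution is early is determined by the random bits, $\tau$, $U$, $k$ and $y$. By trying all $b$, we can therefore recover $x[k]$ from the random bits, $\tau$, $U$ and $x[1,k-1]$, with error at most $2\gamma/n$. Fano's inequality, summed over $k$, shows that the entropy of $x$ given the random bits, $\tau$ and $U$ is $o(L)$. Hence $s\ge(1-o(1))L\log\gamma$. ∎

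*Proof of Theorem 1.3.* The lower bounds are Lemmas 5.3 and 5.4. The upper bounds are Theorem 1.1 and Appendix B. The additive terms are absorbed because $\sqrt n/p\ge\log^5n$. ∎

# Appendix

## A Hashing and encoding

*Proof of Lemma 4.1.* Let $B=\lceil\log n\rceil$, and let $\kappa$ be a sufficiently large multiple of $B$. A random polynomial of degree less than $B$ over $\mathrm{GF}(2^\kappa)$ gives a $B$-wise independent map $\phi$ from items to $\mathrm{GF}(2)^\kappa$. It takes $O(\log^2n)$ bits.

Buffer the items in groups of $B$. The vectors $\phi(i)$ of a group are linearly independent, except with probability $2^{B-\kappa}$. Gaussian elimination then yields a $\kappa\times b$ binary matrix $A$ such that $\phi(i)A$ is the value of $i$, for each item $i$ of the group. Keep only $A$ and the first item of the group, which takes $O(b\log n)$ bits. A query locates its group by binary search and returns $\phi(i)A$. ∎

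*Proof of Lemma 4.2.* The keys do not depend on the shifts. In a fixed phase, a block therefore contributes an item with probability at most $9/q$. These events are $\kappa$-wise independent, where $\kappa$ is a large multiple of $\lceil\log n\rceil$. Let $N=\lceil n/R\rceil$ and $T=\lceil18N/q\rceil+\kappa$. The probability that at least $T$ blocks contribute is at most
$$\binom N\kappa(9/q)^\kappa\Big/\binom T\kappa\le\left(\frac{9N/q}{T-\kappa}\right)^\kappa\le2^{-\kappa}.$$
Each block contributes at most nine items. A union bound over phases and levels finishes the proof. ∎

*Proof of Lemma 5.1.* Encode $a\in\{1,\dots,6\}$ by the palindrome $0\,1^a\,0\,1^{13-2a}\,0\,1^a\,0$. Distinct codewords have a common prefix of at most six bits. This gives the claims about maximal palindromes.

The string $00$ occurs exactly at the boundaries between codewords. A palindrome of at least 35 bits contains two such boundaries, and its reflection maps boundaries to boundaries. So it is centered at a boundary or at the middle of a codeword. ∎

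## B Variants of Algorithm AllExact

We adapt the algorithm to the Listing Problem.

**At least four passes.** Run AllExact twice, with $\lfloor p/2\rfloor$ passes each time. The first run only computes $\ell_{\max}$. The second reports only the midpoints of that radius.

**Three passes.** Run a single phase to compute $\ell_{\max}$, and retain everything stored by its first pass. Then repeat its second pass, reporting only the midpoints of radius $\ell_{\max}$.

**Two passes.** Take $q=1$ and $s=\sqrt{n\lambda\log n}$, so that $R_0=\Theta(\sqrt{n\log n/\lambda})$. The low levels need no information from an earlier pass. So the first pass can already compute the largest radius among the midpoints that belong to low blocks or have radius below 3.

If no block of a level above $R_0$ has a member, this value is $\ell_{\max}$. The second pass then reports the midpoints that attain it.

Otherwise $\ell_{\max}\ge6R_0$. In this case the second pass stores the midpoints with the largest radius found so far, provided that radius is at least $6R_0$, and reports them at the end. Every such midpoint is a member of its block of level $R_0$. By Lemma 3.2, at most three members of a block have the same radius: one left, one central and one right. The stored midpoints therefore take $O((n/R_0)\log n)=O(s)$ bits. ∎
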